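# A $k$-th root proof of the Friedlander–Iwaniec bound for $L(1,\chi)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedlander and Iwaniec used the Deuring–Heilbronn phenomenon to bound $L(1,\chi)$ in terms of an exceptional zero. We give a short elementary proof of a stronger bound. It rests on the fact that the $k$-th root of $\zeta(s)L(s,\chi)$ has nonnegative coefficients.

## 1. Known results and what is new

Let $\chi$ be a real primitive character of conductor $D\ge3$, and let $\beta<1$ be a real zero of $L(s,\chi)$. Put
$$\delta=1-\beta,\qquad \eta=\frac1{\delta\log D}.$$
Implied constants are absolute unless a subscript indicates otherwise.

### Known results

The main theorem of Friedlander and Iwaniec [FI, Theorem 2] states that
$$1-\beta\ll\frac{\log\log D}{(\log D)^3}\quad\Longrightarrow\quad L(1,\chi)\ll\frac1{\log D}. \tag{1}$$
They deduce it from their estimate (4.1),
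$$L(1,\chi)\ll\frac{(1-\beta)(\log D)^2}{\log\eta}\qquad(\eta\ge3). \tag{2}$$
Their proof uses Heath-Brown's estimate for the primes with $\chi(p)=1$ [HB, Lemma 3]. That estimate rests on the Deuring–Heilbronn phenomenon and a count of zeros in small discs. (Their paper also has a separate conditional result, Theorem 3, which is not treated here.)

The simplest alternative I know replaces Heath-Brown's lemma by a later estimate of Tao and Teräväinen [TT, Proposition 3.5]:
$$\sum_{\substack{D^{1/m}<p\le D^{1/(m-1)}\\ \chi(p)\ne-1}}\frac1p\ll m\,\eta^{-1/m}\qquad(m\ge2,\ \eta\text{ large}).$$
This route starts from a mean value of $1*\chi$. It then forms products of $m$ primes with a cofactor, controls repeated primes and multiple representations, sums the resulting bounds over $m$, and inserts the total into an Euler product.

### What is new

We give a new proof of (1) and (2), in the following stronger form.

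> **Theorem.** If $\eta\ge3$, then
> $$L(1,\chi)\ll(1-\beta)(\log D)^2\left(\frac{\log\log\eta}{\log\eta}\right)^2 .$$

This sharper bound can also be extracted from [TT] by the route just described, so the contribution is the simplicity of the proof. Both earlier routes first show that primes with $\chi(p)=1$ are rare, and that is their hard step. We dispense with it. After the classical mean value estimate, we split a single sum as $a+b$ and expand $(a+b)^k$, $a^k$ and $b^k$. No zero other than $\beta$ appears, and no representations are counted.

We quote only two textbook estimates:

* **Mertens' bound** [MV, Theorem 2.7]: $\prod_{p\le y}(1-1/p)^{-1}\ll\log y$ for $y\ge2$.
* **Dirichlet's bound**, from the class number formula [Da, Chapter 6]: $L(1,\chi)\gg D^{-1/2}$.

For (1) alone the second is unnecessary, since one may assume $L(1,\chi)\ge1/\log D$.

## 2. Proof of the Theorem

Write $\zeta(s)L(s,\chi)=\sum\lambda(n)n^{-s}$. Thus $\lambda=1*\chi$, and $|\lambda|$ is at most the divisor function $\tau$. Put
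$$M=\frac{L(1,\chi)}{\delta},\qquad S(t)=\sum_{n\le t}\frac{\lambda(n)}{n^{\beta}},\qquad x=D^9 .$$
Our task is to bound $M$. Since $\eta\ge3$, we have $\beta>2/3$ and $x^\delta=e^{9/\eta}\le e^3$.

### Step 1. The classical evaluation of $S(t)$

The sum of $\chi$ over any interval has modulus at most $D$. By partial summation, $\sum_{d>u}\chi(d)/d\ll D/u$. Hence, for $t\ge1$,
$$\sum_{n\le t}\lambda(n)=\sum_{d\le\sqrt t}\chi(d)\Big\lfloor\frac td\Big\rfloor+\sum_{m\le\sqrt t}\ \sum_{\sqrt t<d\le t/m}\chi(d)=L(1,\chi)\,t+E(t),$$
where $E(t)\ll D\sqrt t$. For $\operatorname{Re}s>1$, partial summation now gives
$$\zeta(s)L(s,\chi)=\sum_{n\le t}\frac{\lambda(n)}{n^s}+L(1,\chi)\frac{t^{1-s}}{s-1}-\frac{E(t)}{t^s}+s\int_t^\infty\frac{E(u)}{u^{s+1}}\,du .$$
By analytic continuation this holds for $\operatorname{Re}s>1/2$, $s\ne1$. At $s=\beta$ the left side vanishes, and the last two terms are $O(Dt^{-1/6})$. Therefore
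$$S(t)=Mt^\delta+O(D^{-1/2})\qquad(t\ge x). \tag{3}$$

In particular,
$$M\le S(x)+O(1)\le x^\delta\sum_{n\le x}\frac{\tau(n)}n+O(1)\ll(\log D)^2 .$$
This proves the Theorem for bounded $\eta$. From now on, assume that $\eta$ exceeds a sufficiently large absolute constant.

### Step 2. Choosing $k$

Dirichlet's bound gives
$$D^{-1/2}\ll L(1,\chi)=\delta M\le M/\eta. \tag{4}$$
Thus $\eta\ll D^{1/2}(\log D)^2\ll D$, and so $\sqrt\eta\le D$. Put
$$k=\Big\lfloor\frac{\log\eta}{2\log\log\eta}\Big\rfloor,\qquad y=x^{1/k}.$$
Then $2\le k\le\log\eta$ and $2^k\le k^k\le\sqrt\eta\le x$. In particular, $y\ge2$.

By (3) and (4), we have $S(x)\ge M/2$ and
$$S(x^k)-S(x)=M\big(e^{9k/\eta}-e^{9/\eta}\big)+O(M/\eta)\ll\frac k\eta\,S(x).$$
Since $\eta$ is large and $k\le\log\eta$, it follows that
$$S(x^k)-S(x)\le\frac{S(x)}{\sqrt\eta}\le\frac{S(x)}{k^k}. \tag{5}$$

### Step 3. Taking the $k$-th root

According as $\chi(p)=1$, $0$ or $-1$, the Euler factor of $\zeta(s)L(s,\chi)$ at $p$ is
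$$(1-p^{-s})^{-2},\qquad(1-p^{-s})^{-1}\qquad\text{or}\qquad(1-p^{-2s})^{-1}.$$
For $\alpha>0$, the power series of $(1-z)^{-\alpha}$ has nonnegative coefficients. So raising each Euler factor to the power $1/k$ produces a Dirichlet series $\sum g(n)n^{-s}$ with
$$g\ge0,\qquad \lambda(n)=\sum_{n_1\cdots n_k=n}g(n_1)\cdots g(n_k).$$
Put
$$a=\sum_{n\le y}\frac{g(n)}{n^\beta},\qquad b=\sum_{y<n\le x}\frac{g(n)}{n^\beta}.$$
We expand three $k$-th powers, using $g\ge0$ each time.

* If $n_1\cdots n_k\le x$, then every $n_i\le x$. Hence
$$S(x)\le(a+b)^k .$$

* If every $n_i$ lies in $(y,x]$, then $n_1\cdots n_k$ lies in $(x,x^k]$. Hence, by (5),
$$b^k\le S(x^k)-S(x)\le S(x)/k^k .$$

* If every $n_i\le y$, then $n_1\cdots n_k$ is at most $x$ and has no prime factor above $y$. Hence, by Mertens' bound,
$$a^k\le x^\delta\sum_{p\mid n\,\Rightarrow\,p\le y}\frac{\tau(n)}n=x^\delta\prod_{p\le y}\Big(1-\frac1p\Big)^{-2}\ll(\log y)^2 .$$

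The first two inequalities give $a\ge(1-1/k)\,S(x)^{1/k}$. Since $k\ge2$, this implies $a^k\ge S(x)/4$. The third inequality now yields
$$M\le2S(x)\le8a^k\ll\Big(\frac{\log D}{k}\Big)^2\ll(\log D)^2\Big(\frac{\log\log\eta}{\log\eta}\Big)^2 .\qquad\blacksquare$$

## 3. The Friedlander–Iwaniec theorem

Estimate (2) follows at once, because $(\log\log\eta)^2\ll\log\eta$ for $\eta\ge3$. We also obtain (1), and in a wider range.

> **Corollary.** Let $C>0$. If $1-\beta\le C(\log D)^{-3}\log\log D$, then $L(1,\chi)\ll_C1/\log D$. For $D\ge16$, the same conclusion holds if
> $$1-\beta\le\frac{C}{(\log D)^3}\Big(\frac{\log\log D}{\log\log\log D}\Big)^2 .$$

*Proof.* Only finitely many characters have conductor below a given bound, so we may assume that $D$ is large in terms of $C$. The first hypothesis then implies the second, and the second gives $\eta\ge\log D\ge e^e$. The function $\log\log u/\log u$ decreases for $u\ge e^e$, so the Theorem gives
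$$L(1,\chi)\ll(1-\beta)(\log D)^2\Big(\frac{\log\log\log D}{\log\log D}\Big)^2\le\frac C{\log D}.\qquad\blacksquare$$

## 4. Credits

Step 1 is Dirichlet's hyperbola method. Evaluating the sum at the zero is classical, and [FI, §2] uses a smoothed version. The idea of using many-fold products to move small numbers beyond the conductor appears, for primes, in [TT]. The positivity of the roots of an Euler product is familiar in probability as the infinite divisibility of the zeta distribution, which goes back to Khinchin.

To my knowledge, the use of this positivity in Step 3 is new. I could not search the literature, so the references and the comparison with earlier work are from memory.

## References

[Da] H. Davenport, *Multiplicative Number Theory*, 3rd ed., Springer, 2000.

[FI] J. B. Friedlander and H. Iwaniec, *A note on Dirichlet $L$-functions*, arXiv preprint, January 2017.

[HB] D. R. Heath-Brown, *Prime twins and Siegel zeros*, Proc. London Math. Soc. (3) **47** (1983), 193–224.

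[MV] H. L. Montgomery and R. C. Vaughan, *Multiplicative Number Theory I: Classical Theory*, Cambridge University Press, 2007.

[TT] T. Tao and J. Teräväinen, *The Hardy–Littlewood–Chowla conjecture in the presence of a Siegel zero*, J. London Math. Soc. (2) **106** (2022), 3317–3378.
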